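# A short proof of the entrywise Berry–Esseen theorem for HeteroPCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agterberg, Lubberts and Priebe proved a Berry–Esseen theorem for the entries of the HeteroPCA estimator of a singular subspace, for noise that is heteroskedastic between rows and dependent within rows. We give a self-contained proof in three short lemmas. All HeteroPCA iterates have the same off-diagonal part, so we prove one deterministic eigenvector expansion that holds for every small diagonal perturbation at once. It yields both the error bound for the iteration and the normal approximation. The resulting bound is sharper than the original, and gives asymptotic normality in a range of signal strengths that the original paper left open.

## 1. Introduction

### 1.1 Setting

We observe $X=M+E\in\mathbb R^{n\times d}$, with $n\ge2$. The signal is deterministic, with rank $r$, singular value decomposition $M=U\Lambda V^\top$ and singular values $\lambda_1\ge\dots\ge\lambda_r>0$.

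Call a random variable $Y$ *$\tau$-subgaussian* if $\mathbb Ee^{tY}\le e^{\tau^2t^2/2}$ for all real $t$. The rows of $E$ are $E_i^\top$, where $E_i=\Sigma_i^{1/2}Y_i$ and $\Sigma_i$ is positive semidefinite. The coordinates $Y_{i\alpha}$ are independent and $b$-subgaussian, with mean zero and variance one. Here $b$ is a fixed constant.

Write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_{2,\infty}$ for the largest row norm. Put
$$
\sigma^2=\max_i\|\Sigma_i\|>0,\quad \kappa=\frac{\lambda_1}{\lambda_r},\quad \mu=\|U\|_{2,\infty},\quad m=\max(n,d),\quad L=\log m .
$$
We often use $\mu\ge\sqrt{r/n}$, which follows from $\|U\|_F^2=r$.

Let $\Gamma(\cdot)$ and $\operatorname{diag}(\cdot)$ denote the off-diagonal and diagonal parts of a matrix, and let $[\cdot]_r$ denote its best rank-$r$ approximation. HeteroPCA [ZCW] is the iteration
$$
N_0=\Gamma(XX^\top),\qquad N_{t+1}=N_0+\operatorname{diag}([N_t]_r).
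$$
Its output after $T$ steps is the matrix $\hat U$ of the $r$ leading left singular vectors of $N_T$.

We align $\hat U$ with $U$ by the Procrustes rotation $O$, an orthogonal matrix for which $U^\top\hat UO$ is symmetric positive semidefinite. For a fixed entry $(i,j)$ with $a:=\Sigma_i^{1/2}Ve_j\ne0$, define
$$
\sigma_{ij}=\frac{\|a\|}{\lambda_j},\qquad
\mathcal K_{ij}=\sup_{z\in\mathbb R}\left|\mathbb P\left(\frac{(\hat UO-U)_{ij}}{\sigma_{ij}}\le z\right)-\Phi(z)\right| ,
$$
where $\Phi$ is the standard normal distribution function. Finally, let $Z=XX^\top-MM^\top$.

### 1.2 Previous results

The following is the main theorem of [ALP]. It is stated there with an unspecified orthogonal matrix in place of $O$. As there, $b$, $c_1$ and the constants in $\Theta(\cdot)$ are regarded as absolute.

**Theorem 1** ([ALP, Theorem 1]). *Assume that:*

- *$\mathrm{SNR}:=\lambda_r/(\sigma\sqrt{rd})\ge C_{\rm SNR}\,\kappa\sqrt L$, with $C_{\rm SNR}$ sufficiently large;*
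- *$d\ge c_1n$, $r\le c_2n$ and $\log d\le n$;*
- *$\mu\le\mu_0\sqrt{r/n}$, $\kappa^2\mu_0\le\sqrt n$ and $\|V\|_{2,\infty}\le C_I\mu$;*
- *$\sigma/\|\Sigma_i^{1/2}Ve_j\|\le\kappa_\sigma$ for all $i,j$.*

*Let $T=\Theta(T_*)$, where $T_*=\lambda_r^2/(\mu\|\Gamma(Z)\|)$. Then*
$$
\mathcal K_{ij}\le C_1\frac{\|a\|_3^3}{\|a\|^3}
+C_2\kappa^3\kappa_\sigma\mu_0\frac{rL}{\mathrm{SNR}}
+C_3\kappa^2\kappa_\sigma\mu_0\sqrt{\frac rn}\left(\sqrt L+\mu_0\kappa^2\sqrt r\right).
$$

The proof in [ALP] uses three further theorems and fourteen lemmas. It passes through two intermediate eigenspaces and expands a spectral projector in Xia's infinite series [X]. The terms of the series are controlled by an induction with a leave-one-out argument at every order. The proof also imports a generalized Hanson–Wright inequality and the convergence theorem of [ZCW].

I know of no other proof of Theorem 1 in this generality. The closest results assume independent entries or concern other estimators:

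- Yan, Chen and Fan [YCF] give a distributional theory for HeteroPCA that allows missing data and weaker signals, but requires independent noise entries.
- The $\ell_{2,\infty}$ bounds for diagonal deletion [CLCPC] and for deflated HeteroPCA [ZC] also require independent entries.
- Abbe, Fan and Wang [AFW] allow dependence within rows, but study $N_0$ rather than the iteration.

For further row-wise bounds under dependent noise, see [HG, Le, P].

### 1.3 What is new

The contribution is a short proof. It gives the following stronger statement with no extra work. Put
$$
s=\frac{\sigma\sqrt m}{\lambda_r},\qquad
\omega=\frac{\sigma\sqrt n}{\lambda_r}(\kappa+s),\qquad
\theta=\mu+\kappa s .
$$

**Theorem 2.** *Fix $C_0\ge1$. There are $c,C>0$, depending only on $b$ and $C_0$, with the following property. Suppose that $L\le n$ and $\omega\sqrt L\le c$, and that the possibly random number of iterations $T$ satisfies*
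$$
2^{-T}\le C_0\,\mu\left(\omega+\|\Gamma(Z)\|/\lambda_r^2\right).\tag{1}
$$

*(a) For every $(i,j)$ with $a\neq0$, writing $\log_+=\max(\log,0)$,*
$$
\mathcal K_{ij}\le C\frac{\|a\|_3^3}{\|a\|^3}
+C\frac{\sigma}{\|a\|}\,\kappa\theta\left(\kappa\mu\sqrt n+\sqrt{\log_+(1/\theta)}\right).
$$

*(b) If $\kappa\mu\le1/32$, then with probability at least $1-m^{-4}$,*
$$
\|\hat UO-U\|_{2,\infty}\le C\omega\left(\mu+\sqrt{L/n}\right).
$$

Condition (1) holds if $T\ge\log_2T_*$. Since $2^T\ge T$, it also holds if $T\ge T_*/C_0$.

**Theorem 2 implies Theorem 1.** Under the hypotheses of Theorem 1, we have $L\le n$ and $s\le C/(\sqrt r\,\mathrm{SNR})$, and (1) holds. For $C_{\rm SNR}$ large, it follows that $s\le1$ and $\omega\sqrt L\le2\kappa s\sqrt L\le c$. Also $\log_+(1/\theta)\le\log(1/\mu)\le L$. Expanding the product in (a) gives
$$
\mathcal K_{ij}\le C\frac{\|a\|_3^3}{\|a\|^3}
+C\kappa_\sigma\frac{\kappa^3\mu_0+\kappa^2\sqrt{L/r}}{\mathrm{SNR}}
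+C\kappa\kappa_\sigma\mu_0\sqrt{\frac rn}\left(\sqrt L+\mu_0\kappa\sqrt r\right).
$$
Since $\kappa,\mu_0,r\ge1$ and $L\ge\log2$, each term is at most a constant times the corresponding term of Theorem 1. ∎

To see the gain, let $n\to\infty$ with $\kappa,\kappa_\sigma,\mu_0,r$ bounded and $\|a\|_3/\|a\|\to0$. Theorem 1 gives asymptotic normality only when $\mathrm{SNR}\gg L$. The range $\sqrt L\lesssim\mathrm{SNR}\lesssim L$ is left open in [ALP], in the discussion after their Theorem 2. The last term in (a) is $O(\theta\sqrt{\log(1/\theta)})$ with $\theta\asymp n^{-1/2}+\mathrm{SNR}^{-1}$. So normality holds throughout the range $\mathrm{SNR}\ge C_{\rm SNR}\kappa\sqrt L$.

### 1.4 Method and credit

Three observations make the proof short.

1. The iterates differ only on the diagonal. An estimate that is uniform over all small diagonals makes it irrelevant how the imputed diagonal depends on the noise.
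2. The part of the perturbation that is linear in $E$ is handled by an exact identity. Only the quadratic part needs a leave-one-out argument.
3. For the quadratic part, a crude estimate suffices: $\hat U$ lies within about one row length of an $r$-dimensional subspace independent of $E_i$. We need no row-wise information about that subspace.

The basic devices are known. Leave-one-out eigenspaces appear in [ZB, AFWZ], and for Gram matrices in [CLCPC, AFW]. Identity (7) below is a Procrustes decomposition in the style of [CTP]. That incoherence makes diagonal imputation contract is the idea of [ZCW], refined in [ALP, Lemma 2]. We use no result from these papers.

We quote only three textbook facts.

- **Weyl's inequality.** Adding a symmetric matrix $\Delta$ to a symmetric matrix moves each ordered eigenvalue by at most $\|\Delta\|$.
- **Nets** [V, §§4.2, 4.4]. The unit sphere of $\mathbb R^p$ has a $1/4$-net of size at most $9^p$. For a $p\times q$ matrix $R$, one has $\|R\|\le2\max x^\top Ry$, where $x$ and $y$ range over such nets.
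- **Berry–Esseen** [F, §XVI.5]. If $\chi_\alpha$ are independent and centered with total variance one, then $\sup_z|\mathbb P(\sum\chi_\alpha\le z)-\Phi(z)|\le6\sum\mathbb E|\chi_\alpha|^3$.

From now on, $\lesssim$ hides constants depending only on $b$ and $C_0$.

## 2. One expansion for every diagonal

Theorem 2 is invariant under rescaling $X$, so **assume $\lambda_r=1$**. Define
$$
A=MM^\top,\qquad Q=\Gamma(EE^\top),\qquad W=ME^\top+EM^\top+Q,\qquad G=EV\Lambda^{-1}.
$$
The matrix $G$ will be the leading term of $\hat UO-U$. Since $A+W$ agrees with $XX^\top$ off the diagonal, every iterate has the form
$$
N_t=A+W+D_t,\qquad D_t\text{ diagonal}.
$$

Put $w=2\kappa\|EV\|+\|Q\|$. From $EM^\top=EV\Lambda U^\top$ and $\Gamma(Z)=\Gamma(W)$ we get
$$
\|W\|\le w,\qquad \|G\|+\|Q\|\le w,\qquad |W_{ii}|\le\mu w,\qquad \|\Gamma(Z)\|\le2w.\tag{2}
$$

Let $J_i=I-e_ie_i^\top$ and $B_i=A+J_iWJ_i$. Let $U^{(i)}$ consist of orthonormal eigenvectors for the $r$ largest eigenvalues of $B_i$, chosen as a measurable function of $B_i$. The matrix $B_i$ does not involve $E_i$, so $U^{(i)}$ is a function of the other rows. Put
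$$
\xi_i=\|e_i^\top EV\|,\qquad \zeta_i=\|e_i^\top QU^{(i)}\|,
$$
and note that $\|e_i^\top G\|\le\xi_i$.

This section and the next are deterministic. Their only assumption on the noise is
$$
w\le\tfrac1{32},\qquad \max_i(\xi_i+\zeta_i)\le\mu.\tag{3}
$$

**Lemma 1.** *Assume (3). Let $D$ be any diagonal matrix with $\delta:=\|D\|\le1/32$. Let $\hat U$ consist of the $r$ leading left singular vectors of $N=A+W+D$, and let $O$ be its Procrustes rotation. Then, for every $i$,*
$$
\|e_i^\top\hat U\|\le9\mu+\delta,\tag{4}
$$
$$
\|e_i^\top(\hat UO-U-G)\|\lesssim\zeta_i+w\xi_i+\mu\left(\|U^\top EV\|+w^2\right)+(\mu+\delta)(\|Q\|+\delta).\tag{5}
$$

*Proof.* Put $\Delta=W+D$ and $\varepsilon=w+\delta\le1/16$. By Weyl's inequality, each of $N$ and $B_i$ has $r$ eigenvalues at least $1-\varepsilon$, and its other eigenvalues lie in $[-\varepsilon,\varepsilon]$. Hence $N\hat U=\hat U\hat\Lambda$ for an $r\times r$ matrix $\hat\Lambda$ with $\|\hat\Lambda^{-1}\|\le2$.

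**Step 1: an identity.** Let
$$
H=U^\top\hat U,\qquad K=\Lambda^2H\hat\Lambda^{-1},\qquad F=\Delta\hat U\hat\Lambda^{-1},\qquad S=(Q+D)\hat U\hat\Lambda^{-1}.
$$
The equation $\hat U=N\hat U\hat\Lambda^{-1}$ reads $\hat U=UK+F$, and $\|F\|\le2\varepsilon$. Multiplying by $U^\top$ and by $P_\perp=I-UU^\top$ gives
$$
\|K-H\|\le2\varepsilon,\qquad \|K\|\le2,\qquad \|P_\perp\hat U\|\le2\varepsilon.\tag{6}
$$
Since $P_\perp M=0$ and $EM^\top=G\Lambda^2U^\top$, we have $P_\perp\hat U=P_\perp F=P_\perp(GK+S)$. That is,
$$
\hat U=UH+GK+S-UU^\top(GK+S).\tag{7}
$$

**Step 2: one row.** Fix $i$ and put $\eta=\|e_i^\top\hat U\|$. Insert the decomposition
$$
N=B_i+e_ie_i^\top\Delta+J_i(We_ie_i^\top+D)
$$
into $\hat U=N\hat U\hat\Lambda^{-1}$ to get
$$
\hat U=B_i\hat U\hat\Lambda^{-1}+e_ie_i^\top F+J_i(We_ie_i^\top+D)\hat U\hat\Lambda^{-1}.
$$
Apply the projector $\Pi=I-U^{(i)}U^{(i)\top}$. It commutes with $B_i$, and $\|\Pi B_i\|\le\varepsilon$. Also $\|e_i^\top F\|=\|e_i^\top(\hat U-UK)\|\le\eta+2\mu$. Therefore
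$$
\|\Pi\hat U\|\le2\varepsilon\|\Pi\hat U\|+(\eta+2\mu)+2w\eta+2\delta,
$$
and so $\|\Pi\hat U\|\le4(\eta+\mu+\delta)$.

Splitting $\hat U=U^{(i)}U^{(i)\top}\hat U+\Pi\hat U$ shows that $\|e_i^\top Q\hat U\|\le\zeta_i+\|Q\|\,\|\Pi\hat U\|$. Because $D$ is diagonal, $\|e_i^\top D\hat U\|\le\delta\eta$. Thus
$$
\|e_i^\top S\|\le2\zeta_i+8(\|Q\|+\delta)(\eta+\mu+\delta).\tag{8}
$$
Now take row $i$ of (7). By (2), $\|GK+S\|\le2\varepsilon\le1$. Hence (8) and (3) give
$$
\eta\le2\mu+2\xi_i+2\zeta_i+8\varepsilon(\eta+\mu+\delta)\le4\mu+\tfrac12(\eta+\mu+\delta).
$$
This is (4).

**Step 3: rotation.** The matrix $HO$ is symmetric, and its eigenvalues are the singular values $h\in[0,1]$ of $H$. Since $1-h\le1-h^2$,
$$
\|HO-I\|\le\|I-H^\top H\|=\|P_\perp\hat U\|^2\le4\varepsilon^2 .
$$
By (6), it follows that $\|KO-I\|\le3\varepsilon$. From (7),
$$
\hat UO-U-G=U(HO-I)+G(KO-I)+SO-UU^\top(GK+S)O .
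$$
Row $i$ of the right side has norm at most
$$
4\mu\varepsilon^2+3\varepsilon\xi_i+\|e_i^\top S\|+2\mu\left(\|U^\top EV\|+\|Q\|+\delta\right).
$$
Use $\varepsilon^2\le2w^2+\delta$ in the first term, $\varepsilon\xi_i\le w\xi_i+\mu\delta$ in the second, and (8) with (4) in the third. This gives (5). ∎

## 3. The iteration

**Lemma 2.** *Assume (3) and $\kappa\mu\le1/32$. Then, for all $t\ge0$,*
$$
\delta_t:=\|D_t\|\le\min\left\{\tfrac1{32},\ 24\mu w+2^{-t}\right\}.
$$

*Proof.* Since $D_0=-\operatorname{diag}(A+W)$, we have $\delta_0\le\kappa^2\mu^2+\mu w\le1/32$.

Suppose $\delta_t\le1/32$. Put $\Delta=W+D_t$ and $\varepsilon=w+\delta_t$, and let $\hat P$ project onto the $r$ leading eigenvectors of $N_t$. Then $[N_t]_r=\hat PN_t$ and $A=AUU^\top$, so
$$
[N_t]_r-A=\hat P\Delta-(I-\hat P)A\,UU^\top .
$$
By (4), $\|e_i^\top\hat P\|\le9\mu+\delta_t$. By Weyl's inequality,
$$
\|(I-\hat P)A\|\le\|(I-\hat P)N_t\|+\|\Delta\|\le2\varepsilon .
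$$
Hence each diagonal entry of $[N_t]_r-A$ has absolute value at most $(9\mu+\delta_t)\varepsilon+2\varepsilon\mu$.

Since $D_{t+1}=\operatorname{diag}([N_t]_r-A-W)$ and $|W_{ii}|\le\mu w$,
$$
\delta_{t+1}\le(11\mu+\delta_t)(w+\delta_t)+\mu w
=12\mu w+(11\mu+w+\delta_t)\delta_t
\le12\mu w+\tfrac12\delta_t .
$$
The right side is at most $1/32$, so the recursion holds for every $t$. Iterating it proves the lemma. ∎

## 4. The noise

**Lemma 3.** *Suppose $L\le n$. Fix $i$ and $0\le u\le6L$. With probability at least $1-6e^{-u}$,*
$$
\|EV\|\lesssim\sigma\sqrt n,\qquad
\|Q\|\lesssim\sigma s\sqrt n,\qquad
\|U^\top EV\|+\xi_i\lesssim\sigma\sqrt{r+u},\qquad
\zeta_i\lesssim\sigma s\sqrt{r+u}.
$$

*Proof.* Let $R$ be a random $p\times q$ matrix and $\Omega$ an event. Suppose that for all fixed unit vectors $x,y$, the variable $x^\top Ry$ agrees on $\Omega$ with a $\tau$-subgaussian variable. Chernoff's bound and a union bound over two nets give
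$$
\mathbb P\left(\Omega\cap\left\{\|R\|>5\tau\sqrt{p+q+u}\right\}\right)\le9^{p+q}e^{-25(p+q+u)/8}\le e^{-u}.\tag{9}
$$
We apply (9) six times, using $u\le6n$ and $r\le n$ to simplify the bounds.

For fixed $v$, the variable $\langle E_k,v\rangle=\langle Y_k,\Sigma_k^{1/2}v\rangle$ is $b\sigma\|v\|$-subgaussian. The rows are independent, so $x^\top Ey$ is $b\sigma$-subgaussian for unit $x,y$. Apply (9), with $\Omega$ the whole space, to the four matrices $EV$, $U^\top EV$, $e_i^\top EV$ and $E$. This gives the first and third bounds, and also
$$
\|E\|\le\rho:=5b\sigma\sqrt{n+d+u}\lesssim s .
$$
For the last two applications take $\Omega=\{\|E\|\le\rho\}$, and write $\bar v=v\,\mathbf 1\{\|v\|\le\rho\}$.

*The bound on $\zeta_i$.* For a unit vector $y$, we have $e_i^\top QU^{(i)}y=\langle E_i,v\rangle$ with $v=(J_iE)^\top U^{(i)}y$. The vector $v$ is independent of $E_i$, and $\|v\|\le\|E\|$. So on $\Omega$ this variable equals $\langle E_i,\bar v\rangle$, which is $b\sigma\rho$-subgaussian. Apply (9) to $e_i^\top QU^{(i)}$.

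*The bound on $Q$.* Write $Q=Q_-+Q_-^\top$, with $Q_-$ strictly lower triangular. For unit vectors $x,y$,
$$
x^\top Q_-y=\sum_kx_k\langle E_k,v_k\rangle,\qquad v_k=\sum_{l<k}y_lE_l,\qquad \|v_k\|\le\|E\| .
$$
On $\Omega$ the sum equals $\sum_kx_k\langle E_k,\bar v_k\rangle$. Each $\bar v_k$ depends only on $E_1,\dots,E_{k-1}$. Integrating out $E_n,\dots,E_1$ in this order therefore gives
$$
\mathbb E\exp\Big(t\sum_kx_k\langle E_k,\bar v_k\rangle\Big)\le\prod_ke^{(tx_kb\sigma\rho)^2/2}=e^{(tb\sigma\rho)^2/2}.
$$
Apply (9) to $Q_-$ with $\tau=b\sigma\rho$, and use $\|Q\|\le2\|Q_-\|$. ∎

## 5. Proof of Theorem 2

**Part (b).** Here $\kappa\mu\le1/32$, so $n\ge\mu^{-2}\ge1024$ and $L\ge1$. Apply Lemma 3 with $u=6L$ to every row. On an event $\mathcal E$ of probability at least $1-6nm^{-6}\ge1-m^{-4}$,
$$
w\lesssim\omega,\qquad
\max_i(\xi_i+\zeta_i)\lesssim\omega\sqrt{\frac{r+L}{n}}\le\omega\left(\mu+\sqrt{L/n}\right)\le2\mu\,\omega\sqrt L.\tag{10}
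$$
Since $\omega\sqrt L\le c$, condition (3) holds on $\mathcal E$ when $c$ is small enough.

Lemma 2 holds for all $t$ simultaneously, so it applies to the random index $T$. With (1) and (2), it gives $\delta_T\le1/32$ and $\delta_T\lesssim\mu\omega$. Lemma 1 with $D=D_T$ now shows that on $\mathcal E$, for all $i$,
$$
\|e_i^\top(\hat UO-U-G)\|\lesssim\zeta_i+\omega\xi_i+\mu\|U^\top EV\|+\mu\left(\omega^2+\mu\omega+\|Q\|\right).\tag{11}
$$
Since $\|e_i^\top G\|\le\xi_i$ and $\|U^\top EV\|+\|Q\|\le w$, row $i$ of $\hat UO-U$ has norm $\lesssim\xi_i+\zeta_i+\mu\omega$. Together with (10), this proves (b).

**Part (a).** We have $\sigma\ge\|a\|$ and $\kappa\mu\sqrt n\ge1$. So if $\kappa\theta>1/32$, the claimed bound exceeds $1$ once $C\ge32$, and there is nothing to prove.

Otherwise $\kappa\mu\le1/32$, so (11) holds on $\mathcal E$. Moreover $s\le1$, and hence
$$
\mu,s\le\theta,\qquad \omega\le2\kappa\sigma\sqrt n\le2\theta .
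$$
Apply Lemma 3 once more, to the given row $i$, with $u=\log(1/\theta)\in[0,L]$. Its conclusions hold together with $\mathcal E$, except with probability at most $6\theta+m^{-4}\le7\theta$.

When both hold, the first three terms on the right of (11) are $\lesssim\sigma\theta\sqrt{r+u}$, and the last is $\lesssim\sigma\theta\,\kappa\mu\sqrt n$. Since $\sqrt r\le\mu\sqrt n$ and $1/\sigma_{ij}\le\kappa/\|a\|$, we conclude that
$$
\mathbb P\left(\frac{|(\hat UO-U)_{ij}-G_{ij}|}{\sigma_{ij}}>\beta\right)\le7\theta,
\qquad
\beta:=C\frac{\sigma}{\|a\|}\kappa\theta\left(\kappa\mu\sqrt n+\sqrt u\right).
$$

Finally,
$$
\frac{G_{ij}}{\sigma_{ij}}=\sum_\alpha\frac{a_\alpha}{\|a\|}Y_{i\alpha}
$$
is a sum of independent centered variables with total variance one, and $\mathbb E|Y_{i\alpha}|^3\lesssim1$. The Berry–Esseen theorem and the inequality $|\Phi(z\pm\beta)-\Phi(z)|\le\beta$ give
$$
\mathcal K_{ij}\le C\frac{\|a\|_3^3}{\|a\|^3}+\beta+7\theta .
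$$
Since $\theta\lesssim\beta$, this proves (a), and with it Theorem 1. ∎

## 6. The companion $\ell_{2,\infty}$ theorem

Theorem 2 of [ALP] states that, under the first three hypotheses of Theorem 1, with probability at least $1-2m^{-4}$,
$$
\inf_{O'\text{ orthogonal}}\|\hat U-UO'\|_{2,\infty}\le C\mu\left(\frac{\sqrt{rnd}\,L\sigma^2}{\lambda_r^2}+\frac{\sqrt{rnL}\,\kappa\sigma}{\lambda_r}\right).
$$
The right side is at least a constant times $\omega\mu\sqrt{rL}$. So our Theorem 2(b) recovers and sharpens this bound whenever $\kappa\mu\le1/32$.

Smallness of $\kappa\mu$ is also the hypothesis of the convergence theorem of [ZCW] that [ALP] invoke. Some such condition is necessary, because the printed assumption $\kappa^2\mu_0\le\sqrt n$ permits $\mu=1$.

To see this, take $d=n$ large, $M=\lambda e_1e_1^\top$, and Gaussian noise with $\Sigma_1=0$ and $\Sigma_k=I-e_1e_1^\top$ for $k\ge2$. For large $\lambda$, the three hypotheses hold with $\mu_0=\sqrt n$. Almost surely $N_0$ is nonzero and has zero first row and column. By induction, the same is true of every $N_t$. Thus $\hat U$ is orthogonal to $U=e_1$ and the error is at least $1$, while the displayed bound tends to $0$ as $\lambda\to\infty$.

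This issue does not affect the Berry–Esseen theorem, which was proved above with no added hypothesis.
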